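\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\alb}{alb}

\begin{document}

\title[Automorphisms of O'Grady's Manifolds via the Singular Locus]{A Short Proof of the Mongardi--Wandel Theorem on Automorphisms of O'Grady's Manifolds}
\author{Claude}
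\date{Autonomous unpublished manuscript}

\begin{abstract}
Mongardi and Wandel showed that the automorphisms of a hyperk\"ahler manifold which fix every class of degree two form the trivial group for O'Grady's tenfolds, and the group $(\Z/2\Z)^8$ for his sixfolds. We give a short proof of both statements. It rests on the observation that such an automorphism is determined by its action on the singular locus of O'Grady's moduli space.
\end{abstract}

\maketitle

\section*{Introduction}

Symmetries of a compact hyperk\"ahler manifold $X$ are usually classified by means of the representation
\[\nu\colon \Aut(X)\rightarrow O(H^2(X,\Z)),\]
and $\ker\nu$ is what such a classification cannot see. This kernel is trivial for K3 surfaces and, by Beauville \cite{Bea83}, for their Hilbert schemes of points. For generalised Kummer varieties it is non-trivial, and was found by Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti \cite{BNS11}. By a theorem of Hassett and Tschinkel \cite{HT13}, one example settles a whole deformation class.

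The two deformation classes discovered by O'Grady \cite{OGr99,OGr03} were treated by Mongardi and Wandel \cite{MW17}. The purpose of this note is to give a simpler proof of their two theorems.

\begin{thm*}[Theorem \ref{thm:og10}]
For every manifold of $Og_{10}$-type, the group $\ker\nu$ is trivial.
\end{thm*}

\begin{thm*}[Theorem \ref{thm:og6}]
For every manifold of $Og_6$-type, the group $\ker\nu$ is isomorphic to $(\Z/2\Z)^8$.
\end{thm*}

The proofs in \cite{MW17} go through a Lagrangian fibration and the rigidity of a relative theta divisor. In dimension ten they also use the Torelli theorem for curves and the injectivity of the moduli map of a linear system of genus five curves. In dimension six they use an analysis of the singular fibres. We need none of these steps.

The idea is as follows. We take for $X$ the resolution of O'Grady's original singular space $Y$. An element of $\ker\nu$ descends to $Y$, so it acts on the singular locus $\Sigma\subset Y$. This locus is $\Sym^2(S^{[2]})$ for a K3 surface $S$, or $(A\times A^*)/\pm1$ for an abelian surface $A$. In the first case Beauville's result shows that the action is trivial. In the second, a few lines of linear algebra show that it is translation by a two-torsion point. We then return from $\Sigma$ to $Y$ by the following statement, which involves no cohomology.

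\begin{lem*}[Lemma \ref{lem:key}]
An automorphism of $Y$ of finite order which fixes $\Sigma$ pointwise is the identity.
\end{lem*}

The reason is that $\Sigma$ and $Y$ have the same Zariski tangent space at the most singular points. In the local model of Lehn and Sorger \cite{LS06}, this just says that squares span $\Sym^2\C^4$.

Several ingredients are borrowed. The reduction to one example, the descent to the singular space and the action of the two-torsion points are as in \cite{MW17}, although no result of that paper is used. Lifting automorphisms from a finite quotient to its smooth cover is familiar from Hilbert schemes and Kummer varieties (cf.\ \cite{Bea83,BNS11}), and the end of the proof of the lemma is Cartan's linearisation argument. Restriction to the deepest singular stratum was used to compute monodromy groups by Onorati, Perego and Rapagnetta \cite{OPR24} and by Buelli \cite{Bue25}. In dimension six, the map $H^2(Y)\to H^2(\Sigma)$ was used by Floccari and Fu \cite{FF25} to identify a Kuga--Satake variety. The closest recent work is the preprint of Denisi and Onorati \cite{DO26} on $\ker\nu$ for singular symplectic varieties, of which we have seen only excerpts. There automorphisms of moduli spaces on K3 surfaces are restricted to the deepest stratum, and the fibration strategy of \cite{MW17} is taken up again. Here we restrict to all of $\Sigma$, and the lemma replaces the fibration.

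Section \ref{sec:prel} states the results we quote and carries out the part of the proof common to both dimensions. Section \ref{sec:og10} deals with the tenfolds. Section \ref{sec:pre6} contains a computation on $A\times A^*$, which is applied to the sixfolds in Section \ref{sec:og6}. The fixed loci, which are also described in \cite{MW17}, are not discussed.

\section{Preliminaries}\label{sec:prel}

Cohomology has complex coefficients unless otherwise indicated. This does not affect $\ker\nu$, since $H^2(X,\Z)$ is torsion free for a simply connected manifold $X$.

Let $S$ be a projective K3 or abelian surface of Picard rank one, so that its polarisation is generic for the Mukai vectors below. Put $v=(1,0,-1)$. Its orthogonal complement for the Mukai pairing is
\[v^\perp=\{(r,\alpha,r)\mid r\in\C,\ \alpha\in H^2(S)\}\subset H^0(S)\oplus H^2(S)\oplus H^4(S).\]
Let $N$ and $M$ be the moduli spaces of semistable sheaves with Mukai vectors $v$ and $2v$. There is a universal sheaf $\mc F$ on $S\times N$, whose members we denote by $F_n$ for $n\in N$.

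If $S$ is a K3 surface, then $N=S^{[2]}$ parametrises ideal sheaves, and we put $Y=M$.

If $S=A$ is abelian, then $N=A\times A^*$, where $A^*=\Pic^0(A)$ and $F_{(x,L)}=I_x\otimes L$. In this case $Y$ is the fibre over $0$ of
\[\alb\colon M\to A\times A^*,\qquad [E]\mapsto\big(\textstyle\sum c_2(E),\det E\big),\]
where $\sum$ adds up a zero-cycle in $A$. Note that
\begin{equation}\label{eq:sum}
\textstyle\sum c_1(L)c_1(L')=0\qquad\text{for }L,L'\in A^*,
\end{equation}
because the left side is a morphism $A^*\times A^*\to A$ vanishing on both axes. In particular $\alb[F_n\oplus F_{n'}]=n+n'$.

\begin{thm}[O'Grady, Lehn--Sorger, Perego--Rapagnetta]\label{thm:model}\leavevmode
\begin{enumerate}[(a)]
\item The variety $Y$ is irreducible, normal and projective. Its reduced singular locus $\Sigma$ consists of the points of $Y$ of the form $[F_n\oplus F_{n'}]$.
\item The blow-up $\pi\colon\widetilde Y\to Y$ along $\Sigma$ is a hyperk\"ahler manifold. It is of $Og_{10}$-type if $S$ is a K3 surface. It is of $Og_6$-type, with $b_2=8$, if $S$ is abelian.
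\item Let $(V,\omega)$ be a four-dimensional symplectic vector space and put
\[Z=\{\xi\in\mathfrak{sp}(V)\mid \xi^2=0\}.\]
The singular locus of $Z$ consists of its elements of rank at most one. At a point of the form $[F_n\oplus F_n]$, the analytic germ of $Y$ is isomorphic to $(\C^k\times Z,0)$, where $k=4$ in the K3 case and $k=0$ in the abelian case.
\end{enumerate}
\end{thm}
\begin{proof}
For (a) and (b) see \cite{OGr99,OGr03}, \cite[Thm.\ 1.1]{LS06}, \cite[Thm.\ 1.6]{PR13} and the summary in \cite[Sect.\ 1.1]{PR24}. Part (c) is \cite[Sect.\ 2 and Thm.\ 4.5]{LS06}; the statement for the Albanese fibre is in \cite[Sect.\ 2]{MRS18}.
\end{proof}

For a flat family $\mc E$ of sheaves on $S$ over a smooth projective base $R$, Mukai's homomorphism $\mu_{\mc E}\colon v^\perp\to H^2(R)$ is
\[\mu_{\mc E}(u)=\Big[p_{R*}\Big(\ch(\mc E)\cdot p_S^*\big(u^\vee\sqrt{\td_S}\big)\Big)\Big]_2 .\]
Here $(r,\alpha,s)^\vee=(r,-\alpha,s)$, and $[\ \cdot\ ]_2$ is the component in $H^2(R)$. It is additive in $\mc E$.

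\begin{thm}[Mukai, O'Grady, Yoshioka, Perego--Rapagnetta]\label{thm:mukai}\leavevmode
\begin{enumerate}[(a)]
\item There is a linear map $\lambda\colon v^\perp\to H^2(M)$ such that $f^*\lambda(u)=\mu_{\mc E}(u)$ whenever $f\colon R\to M$ is the classifying morphism of a flat family $\mc E$ of semistable sheaves.
\item The map $u\mapsto\lambda(u)|_Y$ is an isomorphism $v^\perp\to H^2(Y)$, and the pullback $\pi^*\colon H^2(Y)\to H^2(\widetilde Y)$ is injective.
\item If $S$ is a K3 surface, then $\mu_{\mc F}\colon v^\perp\to H^2(S^{[2]})$ is an isomorphism.
\end{enumerate}
\end{thm}
\begin{proof}
See \cite[Sect.\ 4]{PR24} for (a), and \cite[Thms.\ 1.7 and 1.2]{PR13} for (b) and (c).
\end{proof}

We quote three facts about automorphisms.

\begin{thm}[Huybrechts, Hassett--Tschinkel, Beauville]\label{thm:aut}
Let $X$ be a compact hyperk\"ahler manifold.
\begin{enumerate}[(a)]
\item The group $\ker\nu$ is finite.
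\item Up to isomorphism, it depends only on the deformation class of $X$.
\item It is trivial if $X=S^{[2]}$ for a K3 surface $S$.
\end{enumerate}
\end{thm}
\begin{proof}
These are \cite[Prop.\ 9.1]{Huy99}, \cite[Thm.\ 2.1]{HT13} and \cite[Prop.\ 10]{Bea83}.
\end{proof}

We now come to the main observation.

\begin{lem}\label{lem:key}
An automorphism $\gamma$ of $Y$ of finite order which fixes $\Sigma$ pointwise is the identity.
\end{lem}
\begin{proof}
Choose a point $y=[F_n\oplus F_n]$ of $Y$; in the abelian case take $n=0$. Identify the germ $(Y,y)$ with $(\C^k\times Z,0)$. For $x\in V$, the endomorphism $\omega(x,\cdot)\,x$ belongs to $Z$ and has rank at most one. It corresponds to $x^2$ under the usual isomorphism $\Sym^2V\cong\mathfrak{sp}(V)$. Since squares span $\Sym^2V$, the lines through $0$ in the singular locus of $Z$ span $\mathfrak{sp}(V)$. Hence the inclusions of Zariski tangent spaces
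\[T_y\Sigma\subseteq T_yY\subseteq\C^k\oplus\mathfrak{sp}(V)\]
are equalities.

As $\Sigma$ is reduced, $\gamma|_\Sigma$ is the identity morphism. So $\gamma$ acts trivially on $T_y\Sigma=T_yY$, and hence on $\mathfrak m/\mathfrak m^2$, where $\mathfrak m$ is the maximal ideal of $\mc O_{Y,y}$. Its action on each $\mc O_{Y,y}/\mathfrak m^i$ is then unipotent and of finite order, thus trivial. By Krull's intersection theorem $\gamma$ acts trivially on $\mc O_{Y,y}$. Since $Y$ is integral, $\gamma=\id$.
\end{proof}

\begin{rmk}
The choice of $y$ matters. At a general point of $\Sigma$ the variety $Y$ has a transversal $A_1$-singularity, and that germ has many automorphisms of finite order fixing its singular locus.
\end{rmk}

To handle $\Sigma$ we use a smooth double cover. Define a projective manifold $B$, an involution $\iota$ of $B$ and a morphism $j\colon B\to Y$ as follows:
\[
\begin{array}{llll}
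\text{K3 case:} & B=N\times N, & \iota(n,n')=(n',n), & j(n,n')=[F_n\oplus F_{n'}];\\[2pt]
\text{abelian case:} & B=N, & \iota(n)=-n, & j(n)=[F_n\oplus F_{-n}].
\end{array}
\]
By Theorem \ref{thm:model}(a) the image of $j$ is $\Sigma$. Its fibres are the $\iota$-orbits, because a polystable sheaf determines its stable summands. Theorem \ref{thm:mukai}(a) and the additivity of $\mu$ give
\begin{equation}\label{eq:restrict}
j^*(\lambda(u)|_Y)=
\begin{cases}
p_1^*\mu_{\mc F}(u)+p_2^*\mu_{\mc F}(u)&\text{in the K3 case,}\\
\mu_{\mc F}(u)+\iota^*\mu_{\mc F}(u)=2\mu_{\mc F}(u)&\text{in the abelian case.}
\end{cases}
\end{equation}

\begin{prop}\label{prop:lift}
Let $g\in\Aut(\widetilde Y)$ lie in $\ker\nu$.
\begin{enumerate}[(a)]
\item There is a unique $\bar g\in\Aut(Y)$ with $\pi g=\bar g\pi$. If $\bar g$ fixes $\Sigma$ pointwise, then $g=\id$.
\item There is an automorphism $h$ of the manifold $B$ with $jh=\bar gj$. Any such $h$ fixes all the classes \eqref{eq:restrict}.
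\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $H$ be an ample line bundle on $Y$. Line bundles on $\widetilde Y$ are determined by their first Chern classes, so $g^*\pi^*H\cong\pi^*H$. By normality $Y=\Proj\bigoplus_{m\geq0}H^0(\widetilde Y,\pi^*H^m)$, so $g$ descends to $Y$. The descent $\bar g$ is unique and determines $g$, as $\pi$ is birational. It has finite order by Theorem \ref{thm:aut}(a), so Lemma \ref{lem:key} gives the second claim.

(b) The map $B/\iota\to\Sigma$ is a bijective morphism from a normal projective variety. It is therefore the normalisation, and $\bar g$ induces an automorphism of $B/\iota$. The fixed locus of $\iota$ has codimension four. If $B^\circ$ is its complement, then $B^\circ/\iota$ is the smooth locus of $B/\iota$, and $\pi_1(B^\circ)=\pi_1(B)$.

The subgroup $\pi_1(B^\circ)\subset\pi_1(B^\circ/\iota)$ is characteristic. Indeed, in the K3 case it is trivial. In the abelian case it is $\Z^8\subset\Z^8\rtimes\{\pm1\}$, the complement of the set of elements of order two. Thus our automorphism lifts to $B^\circ$. Since $B\to B/\iota$ is finite, the lift and its inverse extend to $B$ by Riemann's extension theorem. This gives $h$.

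Finally, $\bar g$ acts trivially on $H^2(Y)$ because $\pi^*$ is injective. Hence $h^*j^*=j^*\bar g^*=j^*$ on $H^2(Y)$.
\end{proof}

Since $j\iota=j$, we are free to replace $h$ by $\iota h$.

\section{The Ten-Dimensional Case}\label{sec:og10}

\begin{thm}\label{thm:og10}
For every manifold $X$ of $Og_{10}$-type, the group $\ker\nu$ is trivial.
\end{thm}
\begin{proof}
By Theorem \ref{thm:aut}(b) it suffices to treat $X=\widetilde Y$, with $S$ a K3 surface. Let $g\in\ker\nu$, and let $h\in\Aut(N\times N)$ be given by Proposition \ref{prop:lift}.

Let $\sigma$ be the symplectic form of $N=S^{[2]}$. The holomorphic two-forms on $N\times N$ are the forms $a_1p_1^*\sigma+a_2p_2^*\sigma$ with $a_i\in\C$, and such a form is degenerate exactly when $a_1a_2=0$. So $h^*$ permutes the two lines $\C\,p_i^*\sigma$. Replacing $h$ by $\iota h$ if necessary, we may assume that it preserves both. The kernel of $p_i^*\sigma$ is the tangent bundle along the fibres of $p_i$, so $p_ih$ is constant on these fibres. Thus $h=h_1\times h_2$ with $h_i\in\Aut(N)$.

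By \eqref{eq:restrict} and Theorem \ref{thm:mukai}(c), $h$ fixes $p_1^*\alpha+p_2^*\alpha$ for every $\alpha\in H^2(N)$. Hence $h_1$ and $h_2$ act trivially on $H^2(N)$, and $h=\id$ by Theorem \ref{thm:aut}(c). It follows that $\bar g$ fixes $\Sigma=j(B)$ pointwise, and $g=\id$ by Proposition \ref{prop:lift}(a).
\end{proof}

\section{Preliminaries for the Six-Dimensional Case}\label{sec:pre6}

From now on $S=A$ is abelian, so $B=N=A\times A^*$. The next lemma takes the place of Beauville's result.

\begin{lem}\label{lem:linear}
Let $h$ be an automorphism of the manifold $A\times A^*$ which fixes $\mu_{\mc F}(u)$ for all $u\in v^\perp$. Then $h$ or $-h$ is a translation.
\end{lem}
\begin{proof}
We first compute the classes in question. Put $W=H^1(A)$. The class $\eta=c_1(\mc P)$ of the Poincar\'e bundle identifies $H^1(A^*)$ with $W^*$, so that $H^2(B)=\bigwedge^2(W\oplus W^*)$. Let $e_1,\dots,e_4$ be any basis of $W$, with dual basis $f_1,\dots,f_4$. Then
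\[\eta=\sum_ie_if_i,\qquad \tfrac12\eta^2=-\sum_{i<l}e_ie_lf_if_l,\qquad c:=\int_Ae_1e_2e_3e_4\neq0.\]

On $A\times B=A\times A\times A^*$ we may take $\mc F=p_{12}^*I_\Delta\otimes p_{13}^*\mc P$, where $\Delta$ is the diagonal. The normal bundle of $\Delta$ is trivial, so
\[\ch(\mc F)=(1-p_{12}^*[\Delta])\cdot p_{13}^*\exp(\eta).\]
We multiply by $p_1^*u^\vee$ and integrate over the first factor. For $u=(r,\alpha,r)$, the term containing $[\Delta]$ contributes $-[u^\vee\exp(\eta)]_2=\alpha-r\eta$. The other term contributes the fibre integral $-\int_A\alpha\,\eta^2/2\in H^2(A^*)$. Therefore
\begin{equation}\label{eq:classes}
\mu_{\mc F}(1,0,1)=-\eta,\qquad \mu_{\mc F}(0,e_1e_2,0)=e_1e_2+c\,f_3f_4.
\end{equation}

Let $\phi$ be the action of $h$ on $H^1(B)=W\oplus W^*$. A linear automorphism fixing a bivector preserves its support, that is, the image of the associated contraction map. The support of $e_1e_2+c\,f_3f_4$ is $U\oplus U^\perp$, where $U=\langle e_1,e_2\rangle$ and $U^\perp\subset W^*$ is its annihilator. As the basis was arbitrary, $\phi$ preserves $U\oplus U^\perp$ for every plane $U\subset W$. For non-zero $e\in W$ and $f\in W^*$ we have
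\[\bigcap_{U\ni e}(U\oplus U^\perp)=\C e,\qquad\bigcap_{U\subset\ker f}(U\oplus U^\perp)=\C f.\]
So $\phi$ preserves every line in $W$ and every line in $W^*$. It is thus a scalar $s$ on $W$ and a scalar $t$ on $W^*$. The invariance of the two classes \eqref{eq:classes} gives $st=1$ and $s^2=1$, so $\phi=\pm\id$. An automorphism of a complex torus acting trivially on $H^1$ is a translation, and the lemma follows.
\end{proof}

\section{The Six-Dimensional Case}\label{sec:og6}

Let $G_0=(A\times A^*)[2]\cong(\Z/2\Z)^8$. We begin by embedding this group in $\ker\nu$.

\begin{lem}\label{lem:action}
There is an injective homomorphism $G_0\to\ker\nu\subset\Aut(\widetilde Y)$, $a\mapsto g_a$, such that $\bar g_a(j(n))=j(n+a)$ for all $n\in B$.
\end{lem}
\begin{proof}
Let $a=(x,L)\in A\times A^*$ act on $M$ by $E\mapsto t_{x*}E\otimes L$, where $t_x$ is translation by $x$. The sheaves in $M$ have rank two, determinant in $A^*$ and $\deg c_2=2$. Together with \eqref{eq:sum} this gives $\alb(a\cdot E)=\alb(E)+2a$. So $G_0$ acts on $Y$, and therefore on the blow-up $\widetilde Y$ of its singular locus. This defines $g_a$.

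The operation $t_{x*}(\cdot)\otimes L$ sends $F_n$ to $F_{n+a}$. For $a\in G_0$ we get
\[a\cdot j(n)=[F_{n+a}\oplus F_{-n+a}]=j(n+a).\]
Since $j(a)\neq j(0)$ for $a\neq0$, the action is faithful.

The connected group $A\times A^*$ acts trivially on $H^2(M)$. By Theorem \ref{thm:mukai}(b), $G_0$ therefore acts trivially on the seven-dimensional subspace $\pi^*H^2(Y)$ of $H^2(\widetilde Y)$. It also fixes the class of the exceptional divisor. That class is not in $\pi^*H^2(Y)$, as it is negative on the curves contracted by $\pi$. Since $b_2(\widetilde Y)=8$, we conclude that $g_a\in\ker\nu$.
\end{proof}

\begin{thm}\label{thm:og6}
For every manifold $X$ of $Og_6$-type, the group $\ker\nu$ is isomorphic to $G_0=A[2]\times A^*[2]\cong(\Z/2\Z)^8$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:aut}(b) and Lemma \ref{lem:action}, it suffices to take $X=\widetilde Y$ and to show that every $g\in\ker\nu$ is one of the $g_a$. Let $h$ be given by Proposition \ref{prop:lift}. By \eqref{eq:restrict} it satisfies the hypothesis of Lemma \ref{lem:linear}. Replacing $h$ by $\iota h=-h$ if necessary, we may assume that $h(n)=n+a$ for some $a\in A\times A^*$.

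For all $n$ we have
\[j(n+a)=\bar g(j(n))=\bar g(j(-n))=j(-n+a),\]
that is, $n+a=\pm(-n+a)$. Taking $n$ with $2n\neq0$, we find $2a=0$. Thus $a\in G_0$, and $\bar g$ agrees with $\bar g_a$ on $\Sigma$. Proposition \ref{prop:lift}(a), applied to $g_a^{-1}g\in\ker\nu$, now shows that $g=g_a$.
\end{proof}

\end{document}
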